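\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\begin{center}
{\LARGE\bf Classical Gravitational Scattering at ${\cal O}(G^n)$\\ \smallskip beyond the Shockwave Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\large\bf Abstract}
\begin{quote}\small
We compute the two leading powers in the high-energy expansion of gravitational two-body scattering, at first order in self-force and at every post-Minkowskian (PM) order from the fifth on. Closed formulas are given for the conservative radial action, the transverse impulse and the radiated energy. Earlier all-order results stop at the leading power, where the heavy body is an Aichelburg--Sexl shockwave. We show that the next power only changes the profile of the shock, by an amount fixed by the bending of light in Schwarzschild. This gives the high-energy limits of the 6PM radiated energy and the 7PM impulse, for which the leading power vanishes. Two subleading coefficients of the known 4PM results are reproduced with no free parameters. We also find that the logarithmic mass singularity of the conservative 3PM amplitude is cut off by resummation.
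\end{quote}

\section{Introduction}

Gravitational-wave astronomy~\cite{LIGO} has made the relativistic two-body problem a precision subject, and scattering methods now supply much of the analytic input. In the post-Minkowskian (PM) expansion in Newton's constant $G$, the conservative dynamics at 3PM was obtained by Bern {\it et al.}~\cite{3PM}. Its logarithmic growth at high energy was questioned in~\cite{Damour}. Cheung and Solon~\cite{CS} then confirmed the result with Feynman diagrams, using the test-particle limit to fix the hardest graphs. Calculations exact in velocity have since reached 4PM~\cite{4PMcons,4PMrad} and 5PM, first at first order in self-force (1SF)~\cite{5PMcons,5PMrad} and recently with the full mass dependence~\cite{5PM2SF,5PMfull}.

At 6PM and beyond, the scattering angle, impulse and energy loss are to our knowledge known only in limits: for a test particle, at small velocity (see {\it e.g.}~\cite{Geralico}), or at large relative Lorentz factor $\sigma$. In the last case the expansion parameter is $GM\sigma/b$~\cite{DEath,KT}, where $b$ is the impact parameter and $M$ is the mass of one of the bodies. At leading power in $1/\sigma$ that body becomes a shockwave~\cite{AS}.

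The work closest to ours is by Saavedra~\cite{Saavedra}. Extending results for massless particles~\cite{GV}, he resummed the leading power of the 1SF amplitude and impulse, and expanded the impulse through 11PM. This limit was studied further in~\cite{DP}, and the exact propagator and waveform on the shockwave were obtained in~\cite{RV,Response,Rosi,Brems}. The leading power contributes to the transverse impulse only at even PM orders, and to the radiated energy only at odd orders. It therefore leaves the high-energy behavior of half of these coefficients undetermined. Higher orders in $1/\sigma$ were left as an open problem in~\cite{Saavedra}.

In this paper we compute the next power in the 1SF sector, to all orders in $G$. As in~\cite{CS}, the test-particle limit replaces the most difficult part of the calculation. We show that all effects of the finite thickness and the nonlinearity of the boosted Schwarzschild field reduce, at this power, to one extra term in the shock profile. That term is read off from the bending of light. We also obtain the conservative radial action at both powers. It contains a contribution from arbitrarily long times, which cuts off the logarithm found in~\cite{3PM,CS}.

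Our results are asymptotic in $\sigma$ and restricted to 1SF. The size of the remainder is established by power counting of the relevant regions, as is usual for asymptotic expansions of amplitudes, and not by rigorous bounds.

In \Sec{sec:action} we solve the linearized equations on a shock of arbitrary profile, and in \Sec{sec:obs} we construct the observables. The profile is matched to Schwarzschild in \Sec{sec:test} and the remainder is estimated in \Sec{sec:power}. The integrals are done in \Sec{sec:int}. The final formulas and their checks are in \Sec{sec:results}.

\section{Setup}

A spinless body of mass $m$ scatters off one of mass $M$. The vector $\vec b$ points from $M$ to $m$, and the signature is mostly plus. The 1SF terms are those proportional to $G^nm^2M^{n-1}$ at fixed $\sigma$ and $b$. With $\epsilon=GM/b$ we write them as
\begin{equation}
I=Gm^2\sum_n\epsilon^{n-1}I_n,\qquad
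\hat b\cdot\Delta\vec p=\frac{Gm^2}{b}\sum_n\epsilon^{n-1}\Delta_n,\qquad
E_{\rm rad}=\frac{Gm^2}{b}\sum_n\epsilon^{n-1}E_n .
\label{eq:defs}
\end{equation}
Here $\Delta\vec p$ is the impulse on $m$, including radiation reaction, and $E_{\rm rad}$ is the energy radiated in the initial rest frame of $M$. The conservative radial action $I$ is defined with the time-symmetric Green function. It gives the conservative angle as $-\partial I/\partial J$, where $J$ is the angular momentum, and its Fourier transform gives the classical amplitude with iterations removed~\cite{AA}. We will use the parameters
\begin{equation}
\alpha=\frac{2GM\sigma}{b},\qquad \rho=\frac{15\pi}{8}\,\frac{GM}{b},
\end{equation}
and expand in $1/\sigma$ at fixed $\alpha$, so that $\rho=\cO(1/\sigma)$.

\subsection{Action}\label{sec:action}

At 1SF the light body moves on a geodesic and sources a linear perturbation $h_{\mu\nu}$ of the background $g_{\mu\nu}$~\cite{SFEFT}. The action is
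\begin{equation}
S=S_2[g;h]+\frac12\int d^4x\sqrt{-g}\,h_{\mu\nu}T^{\mu\nu}+S_{\rm recoil},
\label{eq:S}
\end{equation}
where $S_2$ is the quadratic part of the Einstein--Hilbert action. Its value on the time-symmetric solution is $I$.

We choose the gauge $h_{t\mu}=0$, where $\partial_t$ is the Killing vector of Schwarzschild. This gauge can be reached order by order in $G$ at nonzero frequency. The recoil term $S_{\rm recoil}$ is quadratic in the force $\delta\Gamma^\mu_{tt}$ on the heavy body, and so it vanishes. The analogous statement for the shockwave appears in~\cite{Rosi}.

In this gauge \Eq{eq:S} makes sense for any background with a Killing vector, whether or not it is a vacuum solution. We first solve it on
\begin{equation}
ds^2=-2\,du\,dv+d\vec x^{\,2}+H\,du^2,\qquad H=2f(\vec x)\,\delta(u),\qquad h_{v\mu}=0,
\label{eq:shock}
\end{equation}
with $f$ arbitrary. Later we will identify $\partial_t=\sigma\partial_v$.

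\medskip\noindent{\bf Physical Modes.}
Let $h_{ij}=\psi_{ij}+\frac12\delta_{ij}\hat h$, with $\psi_{ij}$ traceless. At $H=0$ the Lagrangian is
\begin{equation}
64\pi G\,{\cal L}=-\partial_\lambda h_{ij}\partial^\lambda h_{ij}+\partial_\lambda\hat h\,\partial^\lambda\hat h+2\xi^i\xi^i-2\xi^i\partial_i\hat h-2\xi^v\partial_v\hat h ,
\end{equation}
where $\xi^i=\partial_jh_{ij}-\partial_vh_{ui}$ and $\xi^v=\partial_vh_{uu}-\partial_ih_{ui}$.

To restore $H$, note that the variation of the full Einstein--Hilbert action with respect to $g_{uu}$ is $-\sqrt\gamma\,R_{vv}/16\pi G$. Here $\gamma_{ij}=\delta_{ij}+h_{ij}$, and the Raychaudhuri equation gives $R_{vv}=-\partial_v^2\ln\sqrt\gamma-\frac14{\rm tr}(\gamma^{-1}\partial_v\gamma)^2$. This does not depend on $g_{uu}$, so the action is exactly linear in $H$. At second order in $h$ the extra term is
\begin{equation}
64\pi G\,\Delta{\cal L}=H\left[(\partial_v\psi_{ij})^2-\tfrac12(\partial_v\hat h)^2\right].
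\end{equation}

Now trade $h_{ui}$ and $h_{uu}$ for $\xi^i$ and $\xi^v$. The field $\xi^v$ is a Lagrange multiplier that fixes $\hat h$ in terms of $T^{uu}$, and $\xi^i$ is algebraic. Eliminating them produces only transverse contact terms of the source with itself, which are scaleless. What remains is
\begin{equation}
{\cal L}=\frac{\psi_{ij}\Box\psi_{ij}}{64\pi G}+\frac12\psi_{ij}\left(T^{ij}+2\frac{\partial_j}{\partial_v}T^{ui}+\frac{\partial_i\partial_j}{\partial_v^2}T^{uu}\right),
\label{eq:Lpsi}
\end{equation}
where $\Box=-2\partial_u\partial_v-H\partial_v^2+\nabla^2$ is the scalar wave operator. We have not assumed that $f$ is harmonic.

\medskip\noindent{\bf Freely Falling Frame.}
The light body is initially at rest at $\vec x=\vec b$, and $u$ is its proper time. Its trajectory $(\vec X,V)$ obeys $\ddot{\vec X}=\frac12\nabla H$ and $\dot V=\frac12(1+\dot{\vec X}^2+H)$. It therefore receives the velocity kick $\vec a=\nabla f(\vec b)$. Let $\vec y=\vec x-\vec X$ and write
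\begin{equation}
\psi_{ij}=\int\frac{d\omega}{2\pi}\,e^{-i\omega(v-V+u/2-\dot{\vec X}\cdot\vec y)}\,\tilde\psi_{ij}(u,\vec y;\omega).
\end{equation}
This Galilean transformation removes the value and the gradient of $H$ on the worldline. The field equation becomes
\begin{equation}
\left[-2i\omega\partial_u-\nabla^2-2\omega^2w\,\delta(u)\right]\tilde\psi_{ij}=-\frac{16\pi Gm}{\omega^2}\,e^{i\omega u/2}\,\partial_{\langle i}\partial_{j\rangle}\delta^2(\vec y),
\label{eq:eom}
\end{equation}
where angle brackets denote the traceless part and
\begin{equation}
w(\vec y)=f(\vec b+\vec y)-f(\vec b)-\vec a\cdot\vec y .
\end{equation}
For $u<0$ the retarded solution is the static field of the body,
\begin{equation}
\tilde\psi_{ij}=16\pi G\,e^{i\omega u/2}\,\Phi_{ij},\qquad \Phi_{ij}=-\frac{m}{2\pi}K_2(\omega r)\,\hat y_{\langle i}\hat y_{j\rangle},
\end{equation}
with $r=|\vec y|$ and $\omega>0$. Crossing the shock multiplies it by $e^{i\omega w}$.

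\subsection{Observables}\label{sec:obs}

\noindent{\bf Radiated Energy and Impulse.}
With the normalization of \Eq{eq:Lpsi}, the number density of gravitons in the static field is
\begin{equation}
dN=8G\,\Phi_{ij}\Phi_{ij}\,\omega\,d\omega\,d^2y=\frac{Gm^2}{\pi^2}K_2(\omega r)^2\,\omega\,d\omega\,d^2y .
\end{equation}
Just after the shock, the field is the static field plus a free wave $(e^{i\omega w}-1)\Phi_{ij}$. Each graviton has Killing energy $\sigma\omega$, so
\begin{equation}
E_{\rm rad}=\sigma P,\qquad P=2\int dN\,\omega\,(1-\cos\omega w).
\label{eq:E}
\end{equation}

In the freely falling frame the shock supplies the transverse momentum $\int dN\,\omega\nabla w$. The free wave carries off $\int dN\,\omega\nabla w\,(1-\cos\omega w)$, and the body keeps the difference. The body also loses the light-cone momentum $P$. Undoing the Galilean boost gives
\begin{equation}
\Delta\vec p=\int dN\,\nabla\sin(\omega w)-\vec a\,P .
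\label{eq:dp}
\end{equation}
For the Aichelburg--Sexl profile, Eqs.~\eqref{eq:E} and \eqref{eq:dp} are equivalent to the results of~\cite{Saavedra}.

\medskip\noindent{\bf Radial Action.}
When the same real source sits at both ends, the time-symmetric Green function can be replaced by the retarded one. Negative frequencies then give the complex conjugate of positive ones. The term with $w=0$ renormalizes $m$. After it is subtracted, only emission at $u'<0$ followed by absorption at $u>0$ contributes.

The two time integrals must be defined before integrating over $\omega$, so we switch the source off adiabatically with $e^{-\eta|u|}$. Each integral gives $-2i\omega/(-\nabla^2+\kappa^2)$, with $\kappa^2=\omega^2-2i\eta\omega$. Hence
\begin{equation}
I=\frac{Gm^2}{\pi^2}\lim_{\eta\to0^+}{\rm Im}\int_0^\infty d\omega\,\frac{\kappa^4}{\omega^3}\int d^2y\,K_2(\kappa r)^2\left(e^{i\omega w}-1\right).
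\label{eq:Ieta}
\end{equation}
Terms of first and second order in $w$ grow at most as $\sigma^2$, up to logarithms, and are not needed for $n\ge5$. We drop them by replacing the last factor with $e_3(\omega w)$, where $e_3(x)=e^{ix}-1-ix+x^2/2$.

One cannot yet set $\eta=0$, because $w\simeq w_\infty=-\vec a\cdot\vec y$ at large $r$ and the $\omega$ integral is logarithmic at zero. For $\omega$ below some fixed $\omega_0$ we add and subtract $e_3(\omega w_\infty)$. We have
\begin{equation}
|\kappa^2K_2(\kappa r)|\le {\rm const}\times\frac{e^{-\omega r/2}}{r^2},\qquad
|e_3(\omega w)-e_3(\omega w_\infty)|\le\frac{\omega^3}{2}\big(|w|+|w_\infty|\big)^2|w-w_\infty| .
\end{equation}
For our profiles $w-w_\infty$ grows as $\ln r$, and any singularity at $\vec x=0$ can be smoothed at the cost estimated in \Sec{sec:power}. The subtracted integrand is therefore $\cO(\ln^2\omega)$ uniformly in $\eta$, and we may set $\eta=0$ in it. Its imaginary part involves only $\sin\omega w-\omega w$, since odd powers of $w_\infty$ average to zero over angles.

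The term that was added is
\begin{equation}
\frac{2Gm^2}{\pi}\,{\rm Im}\int_0^{\omega_0}\frac{d\omega}{\omega}\,\Psi\Big(1-\frac{2i\eta}{\omega}\Big),\qquad
\Psi(\tau)=\tau^2\int_0^\infty t\,dt\,K_2(\sqrt\tau\,t)^2\Big[J_0(at)-1+\frac{a^2t^2}{4}\Big].
\label{eq:Psi}
\end{equation}
The function $\Psi$ is analytic for ${\rm Re}\,\tau>0$, real for real $\tau$, and $\cO(1/\tau)$ at infinity. In the variable $\tau-1$ the contour runs from $-2i\eta/\omega_0$ to $-i\infty$. Rotate it onto the positive real axis, where the integral is real. The remaining quarter circle gives $\frac{i\pi}{2}\Psi(1)$ as $\eta\to0$. Writing $W(a)=\Psi(1)$, we find
\begin{equation}
I=\int dN\,(\sin\omega w-\omega w)+Gm^2\,W(a)+(\text{terms of order }w\text{ and }w^2).
\label{eq:I}
\end{equation}

To evaluate $W$ we expand $J_0$ and use the standard moments
\begin{equation}
\nu_k=\frac1{\pi^2}\int_0^\infty dt\,t^{k+1}K_2(t)^2=\frac{2^{k-1}\,\Gamma(\frac k2+1)^2\,\Gamma(\frac k2+3)\,\Gamma(\frac k2-1)}{\pi^2\,(k+1)!}.
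\label{eq:nu}
\end{equation}
With $\sigma_a=1+a^2/2$, the result is
\begin{equation}
W(a)=\sum_{j\ge2}(-1)^j\frac{(j+2)!\,(j-2)!}{2\,(2j+1)!}\,a^{2j}
=\Big(\sigma_a^2-\frac12\Big)\frac{{\rm arccosh}\,\sigma_a}{\sqrt{\sigma_a^2-1}}-\frac12-\frac{11}{12}a^2 .
\label{eq:W}
\end{equation}
The second form follows from ${\rm arccosh}\,\sigma_a/\sqrt{\sigma_a^2-1}=\sum_j(-a^2)^j\,j!^2/(2j+1)!$. The same function occurs in the gauge-invariant zero-frequency spectrum of~\cite{ZFL}. This is in line with the relation between that spectrum and radiation reaction found at 3PM in~\cite{RRsoft}.

\subsection{Test-Particle Limit}\label{sec:test}

A light ray with impact parameter $x$ is bent by the angle $\chi=4GM/x+\frac{15\pi}{4}(GM/x)^2+\cO(G^3)$~\cite{Bending}. Define a profile by $f'=-\sigma\chi$, so that
\begin{equation}
f(\vec x)=-4GM\sigma\ln|\vec x|+\frac{15\pi}{4}\frac{G^2M^2\sigma}{|\vec x|}.
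\label{eq:f}
\end{equation}
We now show that, for modes with $1/\omega\sim r\sim|\vec x|\sim b$, the 1SF problem on Schwarzschild agrees with the one on this shock up to relative order $1/\sigma^2$. The pulse of curvature lasts a proper time $b/\sigma$, so we must exclude further corrections of order $1/\sigma$, such as emission inside the pulse or mixing of polarizations.

\medskip\noindent{\bf Geometry.}
Consider a parallel beam of light rays of unit Killing energy, coming in along the direction of the light body. Label a ray by its impact vector $\bar x^A$ and by its wavefront $\bar v$, normalized so that $\partial_t=\sigma\partial_{\bar v}$. Let $\lambda=\sigma u$ be the affine parameter, with $\lambda=0$ at closest approach. In these coordinates the Schwarzschild metric is exactly
\begin{equation}
ds^2=-2\,du\,d\bar v+q_{AB}\,d\bar x^Ad\bar x^B+\frac{2}{\sigma}\,g_{tt}\,\partial_At\;d\bar x^Ad\bar v+\frac{g_{tt}}{\sigma^2}\,d\bar v^2 .
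\label{eq:rosen}
\end{equation}
To first order in $G$ we have $t=\bar v/\sigma+\lambda+2GM[{\rm arcsinh}(\lambda/|\bar x|)-\ln|\bar x|]$. Thus $\partial_At$ and its total variation along a ray are $\cO(GM/b)=\cO(1/\sigma)$.

The transverse metric is $q={\sf e}^T{\sf e}$, where ${\sf e}$ solves the geodesic deviation equation. In the radial and azimuthal basis,
\begin{equation}
\partial_\lambda^2{\sf e}=\frac{3GM\bar x^2}{r_{\rm S}^5}\,{\rm diag}(1,-1)\,{\sf e},\qquad {\sf e}(-\infty)=1,
\label{eq:jacobi}
\end{equation}
where the Schwarzschild radial coordinate $r_{\rm S}\simeq\sqrt{\lambda^2+\bar x^2}$ is even in $\lambda$.

At late times ${\sf e}\to{\sf e}_0+\lambda{\sf e}_1$. The intercept is ${\sf e}_0=1-\int d\lambda\,\lambda\,\partial_\lambda^2{\sf e}$. Its first-order term vanishes by parity, so ${\sf e}_0=1+\cO(1/\sigma^2)$. The slope measures how the outgoing direction varies across the beam,
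\begin{equation}
{\sf e}_1={\rm diag}\Big(-\chi',\,-\frac{\sin\chi}{|\bar x|}\Big)=\frac1\sigma\,\partial\partial f+\cO(1/\sigma^3).
\end{equation}
The approach to these asymptotes is set by the $|\lambda|^{-5}$ falloff in \Eq{eq:jacobi}. For $|u|\lesssim b$ we therefore have
\begin{equation}
{\sf e}=1+u\,\theta(u)\,\partial\partial f+\cO\!\left(\frac{1}{\sigma\,(1+\sigma|u|/b)^3}\right)+\cO\!\left(\frac1{\sigma^2}\right).
\end{equation}

On the other hand, the substitution
\begin{equation}
x^A=\bar x^A+u\,\theta(u)\,\partial_Af,\qquad v=\bar v+\theta(u)\left(f+\tfrac12u|\nabla f|^2\right)
\label{eq:map}
\end{equation}
turns \Eq{eq:shock} into $-2\,du\,d\bar v+q_{AB}\,d\bar x^Ad\bar x^B$ with ${\sf e}=1+u\,\theta(u)\,\partial\partial f$ exactly.

We compare the two metrics in a slab around $u=0$ whose width is a small fixed fraction of the focal length, so that there are no caustics. Dropping bars on indices, their difference $\Delta g$ obeys
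\begin{equation}
\int du\,|\Delta q|=\cO(\sigma^{-2}),\quad
\int du\,|\partial_u\Delta q|=\cO(\sigma^{-1}),\quad
|\Delta g_{v\mu}|+\int du\,|\partial_u\Delta g_{v\mu}|=\cO(\sigma^{-2}),
\label{eq:bounds}
\end{equation}
and likewise for transverse derivatives. Outside the slab the shock geometry is flat. So is Schwarzschild, up to $\cO(\sigma^{-2})$. This is seen in ingoing or outgoing Kerr--Schild coordinates, where the deviation from flat space is $(2GM/r_{\rm S})(dt\pm dr_{\rm S})^2$ with $r_{\rm S}\sim\sigma b$ and $t\pm r_{\rm S}=\cO(b/\sigma)$.

\medskip\noindent{\bf Perturbations.}
The curve $\bar x=\vec b$, $\bar v=u/2$ is a geodesic for any $q_{AB}$ when $\Delta g_{v\mu}=0$. The source in \Eq{eq:S} thus changes only at $\cO(\sigma^{-2})$.

Each observable is built from the overlap of the retarded field with a second linearized solution. For $I$ this is the advanced field of the body, for $\Delta\vec p$ it is the change in that field under a displacement of the geodesic, and for the radiation it is a free wave. The first-order change of an overlap is the change of $S_2$, evaluated on the two shock solutions.

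By \Sec{sec:action}, at fixed $\omega$ and away from the worldline all components of these solutions have bounded variation in $u$. In the coordinates of \Eq{eq:map} the components $h_{AB}$ are also continuous, with bounded $u$ derivative, because the shift of $v$ cancels the phase acquired at the shock.

Write $S_2$ with first derivatives only, as a sum of terms $\partial h\,\partial h$, $\partial g\,h\,\partial h$ and $\partial g\,\partial g\,hh$. Assign weight $+1$ to each lower $u$ index and $-1$ to each lower $v$ index. Every term has total weight zero. Since $h_{v\mu}=0$ and the background does not depend on $v$, negative weight comes only from $\partial_v$ acting on $h$ or from $\Delta g_{v\mu}$. The terms linear in $\Delta g$ are then of three kinds.
\begin{enumerate}
\item Terms in which $\Delta q$ carries no $u$ derivative. They cannot contain $\partial_uh_{u\mu}$, which has weight at least two, since only one other derivative is available. So $\Delta q$ multiplies a bounded function, and the integral is $\cO(\sigma^{-2})$ by \Eq{eq:bounds}.
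\item Terms with $\partial_u\Delta q$. The weights force the other factors to be $h_{AB}\,\partial_vh_{CD}$. After an integration by parts, $\Delta q$ again multiplies a bounded function.
\item Terms with $\Delta g_{v\mu}$. If $\partial_uh_{u\mu}$ appears, the weights allow no other $u$ derivative. So at most one factor is unbounded, and it is the derivative of a function of bounded variation. The integral is $\cO(\sigma^{-2})$ by the last estimate in \Eq{eq:bounds}.
\end{enumerate}
Terms with two insertions of $\Delta g$ are also $\cO(\sigma^{-2})$. Each insertion costs at least $1/\sigma$ by \Eq{eq:bounds}. Two factors of $\partial_u\Delta q$ cannot be forced to the same $u$, because the weights forbid the vertex $(\partial_u\Delta q)^2hh$ and the propagator of $h_{AB}$ has no instantaneous part. This establishes the claim.

\subsection{High-Energy Limit}\label{sec:power}

The term of order $w^k$ in \Eq{eq:I} scales as $\alpha^k$. At $n$PM the modes treated so far thus contribute $\sigma^{n-1}$ and $\sigma^{n-2}$ to $I_n$ and $\Delta_n$, with an error of order $\sigma^{n-3}$. All powers are higher by one for $E_n$. The estimates of \Sec{sec:test} remain valid for $1/\omega\sim r\gg b$, with $b$ replaced by $r$. They fail in three regions.

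\medskip\noindent{\bf Low Frequency.}
For $\omega r\lesssim1/\sigma$ the graviton is no longer collinear with the light body in the rest frame of $M$. It sees the source as $m\sigma$ times that of a null geodesic. The contribution to $I$ is then $Gm^2\sigma^2$ times a function of $\epsilon$. This agrees with the endpoint behavior $\alpha^k\int d\omega\,\omega^{k-3}$ of our integrals, cut off at $\omega\sim1/\sigma b$. The poles of our gauge at $\omega=0$ lie in this region. Passing from the rest frame of $M$ to the center-of-mass frame changes the test-particle terms by a relative amount $m\sigma/M$, which is of the same order.

\medskip\noindent{\bf Near the Light Body.}
For $1/\omega\sim r\lesssim b/\sigma$ the graviton resolves the pulse. The background is then a plane wave with curvature $\epsilon\sigma^2/b^2$ and duration $b/\sigma$. By dimensional analysis this region contributes $\sigma^0$ to $I$ and $\sigma$ to $P$. It contributes at most $\sigma^2$ to $\Delta_n$ and $E_n$.

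\medskip\noindent{\bf Near the Heavy Body.}
At small $|\vec x|$ the neglected terms in the phase grow as $(b/\sigma|\vec x|)^2$, which is the inverse square of the graviton's angular momentum. They are of order one at $|\vec x|\sim b/\sigma$. That disk is a fraction $1/\sigma^2$ of the area covered by the field, and the integral over larger $|\vec x|$ adds only logarithms. Horizon absorption and the tidal response of $M$ belong to this region.

\medskip
We conclude that Eqs.~\eqref{eq:E}, \eqref{eq:dp} and \eqref{eq:I}, expanded to first order in $\rho$, give $I_n$ and $\Delta_n$ up to $\cO(\sigma^{n-3})$ for $n\ge5$. They give $E_n$ up to $\cO(\sigma^{n-2})$ for $n\ge4$. These remainders may contain powers of $\ln\sigma$.

\subsection{Integration}\label{sec:int}

Take $\vec b$ along the real axis and set $z=(y_1+iy_2)/b$. For the profile in \Eq{eq:f}, $\vec a=-(2+\rho)\alpha\,\hat b$ and
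\begin{equation}
w=-\alpha b\,(\varphi_1-\rho\,\varphi_2),\qquad
\varphi_1=\ln|1+z|^2-z-\bar z,\qquad
\varphi_2=\frac1{|1+z|}-1+{\rm Re}\,z .
\end{equation}
We expand in $w$ and integrate over $\omega$ with \Eq{eq:nu}. In \Eq{eq:dp} we also integrate by parts in $\vec y$. This leaves moments of $w$ against $|z|^{-s-2}$ or ${\rm Re}\,z\,|z|^{-s-2}$, always with $s$ odd. They converge when the angular integral is done first.

We generate these moments with $e^{\beta\varphi_1}=|1+z|^{2\beta}e^{-\beta(z+\bar z)}$, viewed as a formal series in $\beta$. Each order is a finite sum of terms whose power divergences at $z=0$ cancel. Because $s$ is odd none of these divergences is logarithmic, so each term can be evaluated by analytic continuation.

After $z\to-z$ we need the complex beta integral, which factorizes as in the Kawai--Lewellen--Tye relation~\cite{KLT}. For half-integer $c$ and $\bar c$,
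\begin{equation}
\begin{aligned}
\int d^2z\,z^{c-1}\bar z^{\bar c-1}|1-z|^{2\beta}
&=\frac{\pi\,\Gamma(c)\Gamma(1+\beta)\Gamma(-\bar c-\beta)}{\Gamma(1-\bar c)\Gamma(-\beta)\Gamma(1+c+\beta)}\\
&=\tan(\pi\beta)\,{\rm B}(c,1+\beta)\,{\rm B}(\bar c,1+\beta),
\end{aligned}
\label{eq:beta}
\end{equation}
where the second line uses the reflection formula. The sums over powers of $z$ and of $\bar z$ therefore decouple, and the result is a perfect square. The factor $1/|1+z|$ in $\varphi_2$ is included by shifting $\beta\to\beta-\frac12$ in \Eq{eq:beta}.

With $(x)_j=\Gamma(x+j)/\Gamma(x)$, define
\begin{equation}
R_s=\sum_{p\ge0}\frac{\beta^p}{p!}\frac{(-\frac12)_{p-(s-1)/2}}{(\beta+\frac12)_{p-(s-1)/2}},\qquad
\tilde R_s=\sum_{p\ge0}\frac{\beta^p}{p!}\frac{(-\frac12)_{p-(s-1)/2}}{(\beta)_{p-(s-1)/2}} .
\end{equation}
Both are power series with rational coefficients. Their squares come with the prefactors $\tan(\pi\beta)\,{\rm B}(-\frac12,1+\beta)^2=4\pi\beta\,\cG$ and $-\cot(\pi\beta)\,{\rm B}(-\frac12,\frac12+\beta)^2=-4\pi\beta/\cG$, where
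\begin{equation}
\cG=\frac{\Gamma(1+\beta)\Gamma(\frac12-\beta)}{\Gamma(1-\beta)\Gamma(\frac12+\beta)}
=\exp\left(2L\beta+4\zeta_3\beta^3+12\zeta_5\beta^5+\cdots\right),\qquad L=\ln4 .
\end{equation}
Inserting ${\rm Re}\,z$ acts as $R_sR_{s'}\to-\frac12(R_{s-2}R_{s'}+R_sR_{s'-2})$, and in the same way on $\tilde R_s\tilde R_{s'}$.

Let $[\beta^j]$ denote the coefficient of $\beta^j$. To first order in $\rho$ we obtain
\begin{equation}
\begin{aligned}
\frac1{k!}\int\frac{d^2z}{|z|^{s+2}}\,(\varphi_1-\rho\varphi_2)^k&=4\pi\,[\beta^{k-1}]\,(A_s+\rho\beta B_s),\\
\frac1{k!}\int\frac{d^2z}{|z|^{s+2}}\,{\rm Re}\,z\,(\varphi_1-\rho\varphi_2)^k&=-4\pi\,[\beta^{k-1}]\,(C_s+\rho\beta D_s),
\end{aligned}
\label{eq:moments}
\end{equation}
where
\begin{equation}
\begin{aligned}
A_s&=\cG R_s^2, & B_s&=\cG^{-1}\tilde R_s^2+\cG R_s(R_s+R_{s-2}),\\
C_s&=\cG R_sR_{s-2},\quad & D_s&=\cG^{-1}\tilde R_s\tilde R_{s-2}+\cG\left(R_sR_{s-2}+\tfrac12R_{s-2}^2+\tfrac12R_sR_{s-4}\right).
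\end{aligned}
\end{equation}

Through 7PM the only inputs are $\nu_3=\frac{315}{512}$, $\nu_5=\frac{4725}{4096}$, $R_1=1-\beta+\cdots$ and
\begin{equation}
\begin{aligned}
3R_3&=1+\beta-\tfrac32\beta^2+\tfrac{17}6\beta^3+\cdots, & 3\tilde R_3&=2+\tfrac14\beta+\cdots,\\
5R_5&=1-\beta+\tfrac12\beta^2-\tfrac56\beta^3+\tfrac{115}{72}\beta^4+\cdots, & 15\tilde R_5&=8-2\beta+\tfrac14\beta^2-\tfrac5{32}\beta^3+\cdots,\\
7R_7&=1-\tfrac53\beta-\tfrac16\beta^2+\tfrac16\beta^3-\tfrac7{24}\beta^4+\cdots,\ & 105\tilde R_7&=48-32\beta-\beta^2+\tfrac5{16}\beta^3+\cdots.
\end{aligned}
\end{equation}

\section{Results and Outlook}\label{sec:results}

Inserting \Eq{eq:moments} into Eqs.~\eqref{eq:E}, \eqref{eq:dp} and \eqref{eq:I} gives our main result:
\begin{align}
\frac{I}{Gm^2}&=W\big((2+\rho)\alpha\big)+4\pi\sum_{k\ {\rm odd}}(-1)^{\frac{k+1}2}\,\nu_k\,\alpha^k\,[\beta^{k-1}]\,(A_k+\rho\beta B_k),\label{eq:mainI}\\
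\frac{b\,E_{\rm rad}}{Gm^2\sigma}&=8\pi\sum_{k\ {\rm even}}(-1)^{\frac k2+1}\,\nu_{k+1}\,\alpha^k\,[\beta^{k-1}]\,(A_{k+1}+\rho\beta B_{k+1}),\label{eq:mainE}\\
\frac{\vec b\cdot\Delta\vec p}{Gm^2}&=(2+\rho)\alpha\,\frac{b\,E_{\rm rad}}{Gm^2\sigma}+4\pi\sum_{k\ {\rm odd}}(-1)^{\frac{k-1}2}(k+2)\,\nu_k\,\alpha^k\,[\beta^{k-1}]\,(C_{k+2}+\rho\beta D_{k+2}).\label{eq:mainP}
\end{align}
The sums run over $k>0$. At $n$PM the leading power is the term in $\alpha^{n-1}$, and the next power is the term in $\alpha^{n-2}\rho$. Both are complete for every $n\ge5$, and for the energy also at $n=4$. Apart from overall powers of $\pi$, each coefficient is a rational polynomial in $\ln 2$ and odd zeta values.

With $L=\ln4$, the conservative radial action through 7PM is
\begin{equation}
\begin{aligned}
I_5&\simeq\frac{128}{5}\,\sigma^4+\frac{1575\pi^2}{128}\,\sigma^3,\\
I_6&\simeq-\frac{21\pi}{16}\left[3L^4-12L^3+18L^2-24L+23+36(L-1)\zeta_3\right]\sigma^5+96\pi\,\sigma^4,\\
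I_7&\simeq-\frac{1024}{21}\,\sigma^6+\frac{525\pi^2}{512}\left[64L^3+120L^2+48L-39+192\zeta_3\right]\sigma^5 .
\end{aligned}
\end{equation}
For $E_n$ with $n$ even and $\Delta_n$ with $n$ odd the leading power vanishes, and the new terms give the high-energy limit:
\begin{equation}
\begin{aligned}
E_4&\simeq\frac{525\pi^2}{16}\,\sigma^3, &
E_6&\simeq-\frac{315\pi^2}{64}\left[44L^2+7L-1\right]\sigma^5,\\
\Delta_5&\simeq\frac{525\pi^2}{64}\,(21+8L)\,\sigma^3,\ &
\Delta_7&\simeq-\frac{315\pi^2}{256}\left[384L^3+1752L^2+264L-109+1152\zeta_3\right]\sigma^5 .
\end{aligned}
\label{eq:new}
\end{equation}
For the opposite parities, with $n\ge5$, our formulas show that the leading power has no correction of relative order $1/\sigma$.

\medskip\noindent{\bf Checks at Leading Power.}
With $\nu_1=-\frac{15}{32}$ defined by analytic continuation, \Eq{eq:mainI} gives the known 2PM limit $I_2\simeq\frac{15\pi}{4}\sigma$. It also gives $I_4\simeq\frac{35\pi}{8}[(1+L)^2-2]\sigma^3$, in agreement with Eqs.~(4) and (5) of~\cite{4PMcons}. The other two formulas give
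\begin{equation}
\begin{aligned}
E_3&\simeq\tfrac{35\pi}{8}(1+L)\,\sigma^3,\qquad
E_5\simeq-\tfrac{63\pi}{8}\left[L^3-3L^2+3L-2+3\zeta_3\right]\sigma^5,\\
\Delta_4&\simeq\tfrac{35\pi}{8}\left[7+4L-3L^2\right]\sigma^3,\\
\Delta_6&\simeq\tfrac{21\pi}{16}\left[15L^4-104L^3+162L^2-132L+103+(180L-312)\zeta_3\right]\sigma^5 .
\end{aligned}
\end{equation}
These values are not new, and they agree with~\cite{Herrmann,Saavedra}.\footnote{In the normalization of Appendix B of~\cite{Saavedra}, our $\Delta_6$ has the same polynomial with prefactor $315\pi/128$, whereas we read $315\pi/32$ there. The on-shell condition applied to the $\alpha_1^7$ term of $\Delta p_1^+$ in the same appendix requires $315\pi/128$.}

The long-time term $W$ can be tested with a scalar charge $q$. In that case $Gm^2K_2^2\to q^2K_0^2$, and the terms of order $w$ and $w^2$ converge. The steps of \Sec{sec:obs} give $I\simeq-q^2(\frac\pi4\epsilon\sigma+\frac43\epsilon^2\sigma^2)$, where the second term comes entirely from the quarter circle. This matches the high-energy limit of the conservative angle in~\cite{Scalar}.

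\medskip\noindent{\bf Checks at Subleading Power.}
The coefficient $E_4$ is known exactly. It is the part of the 4PM energy loss of~\cite{4PMrad} that is of lowest order in the mass ratio. In that expression the terms of order $\sigma^4$ cancel. The only term of order $\sigma^3$ comes from the two dilogarithms multiplying the polynomial $h_{56}\simeq2100\,\sigma^7$. It equals
\begin{equation}
\frac{2100}{8}\left(\frac{\pi^2}{6}-\frac{\pi^2}{24}\right)\sigma^3=\frac{525\pi^2}{16}\,\sigma^3,
\end{equation}
in agreement with \Eq{eq:new}. In our calculation this number comes entirely from the correction to the profile.

A second check is in the conservative sector. The term of order $a^2$ that we removed from \Eq{eq:Psi} is $-\frac14a^2\int dt\,t^3K_2(t)^2$. It diverges logarithmically at small $t$, and by \Sec{sec:power} it is cut off at $t\sim1/\sigma$. It therefore contributes to $I/Gm^2$ the logarithm
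\begin{equation}
-a^2\ln\sigma=-\left(16\,\epsilon^2+30\pi\,\epsilon^3+\cdots\right)\sigma^2\ln\sigma .
\label{eq:log}
\end{equation}
The first term is the 3PM logarithm of~\cite{3PM,CS}. To test the second, we expand the coefficient of $\nu$ in the bracket of Eq.~(5) of~\cite{4PMcons}, using Table I of that paper. The $\sigma^3\ln^2\sigma$ terms cancel, leaving
\begin{equation}
35\left[2-(1+L)^2\right]\sigma^4+240\,\sigma^3\ln\sigma+\cO(\sigma^3).
\end{equation}
Multiplying by $-\pi/8\sigma$ converts this to $I_4$. The logarithm becomes $-30\pi\sigma^2\ln\sigma$, as in \Eq{eq:log}.

\medskip\noindent{\bf The 3PM Logarithm.}
At fixed momentum transfer $Q=2m\alpha$, the 3PM term $-GQ^2\ln\sigma$ diverges as $m\to0$. To see what becomes of it, take $\sigma\to\infty$ at fixed $\alpha$. Then
\begin{equation}
\frac{I}{Gm^2}=\frac{15\pi}{8}\alpha-4\alpha^2(\ln\sigma+c_0)+W(2\alpha)+\frac1{\pi^2}\int\frac{d^2z}{|z|^2}\,F\Big(-\frac{\alpha\varphi_1}{|z|}\Big),
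\end{equation}
where $c_0$ is a constant fixed by the 3PM result and $F(x)=\int_0^\infty t\,dt\,K_2(t)^2(\sin xt-xt)$.

The function $t^2K_2(t)$ is bounded by its limit $2$ at $t=0$. It follows that $|F|\le\pi x^2$ and $|F'|\le2\pi|x|$, and that $F\simeq-\pi x|x|$ at large $|x|$. The first bound controls the integrand for $|z|<2$. For $|z|>2$ we pair $z$ with $-z$ and use the second bound together with $\varphi_1(z)+\varphi_1(-z)=\ln|1-z^2|^2$. By dominated convergence, the integral divided by $\alpha^2$ tends to a constant at large $\alpha$. Meanwhile $W(2\alpha)=4\alpha^2\ln\alpha+\cO(\alpha^2)$, so
\begin{equation}
I\;\to\;GQ^2\left[\ln\frac{GM}{b}+{\rm const}\right]\qquad(\alpha\to\infty).
\end{equation}
With the limits taken in this order, the mass singularity of the conservative amplitude is replaced by a logarithm of the scattering angle. The same replacement was found for the zero-frequency spectrum in~\cite{ZFL}. This does not resolve the logarithmic growth of the total radiated energy at large $\alpha$ noted in~\cite{Saavedra}.

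\medskip
Our values of $I_5$ and $\Delta_5$ could be compared with the exact 5PM results. As remarked in~\cite{Saavedra}, those are difficult to expand at large $\sigma$, and we have not done so. For $\Delta_5$ the relevant result is the impulse of~\cite{5PMrad}. For $I_5$ it is the conservative angle of~\cite{GHMR}, which includes terms odd in the velocity that are absent from~\cite{5PMcons}. At 6PM and beyond, Eqs.~\eqref{eq:mainI}--\eqref{eq:mainP} provide two conditions on each observable that any future calculation must satisfy.

For comparable masses, terms with two collinear gravitons enter at the same power as the correction computed here. They are of second order in self-force and remain to be calculated. Within the 1SF sector, the next power of $1/\sigma$ is the first to involve gravitons that hit the heavy body, and hence the first that can distinguish a black hole from another compact object.

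\end{document}
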